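\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title[Conical limit points and convex cocompactness]{Conical limit points and convex cocompactness in higher rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kim's theorem that, for Zariski dense discrete isometry groups of a symmetric space of noncompact type, convex cocompactness is equivalent to conicality of all limit points. The proof uses neither the theory of buildings nor the rigidity theorems of Kleiner--Leeb and Quint.
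\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group of isometries of a symmetric space $X$ of noncompact type, and fix $o\in X$. The accumulation points of $\Gamma o$ in the geometric boundary $\partial_\infty X$ form the \emph{limit set} $L_\Gamma$. We write $\phi_{o,\xi}$ for the unit speed ray from $o$ to $\xi\in\partial_\infty X$.

\begin{definition}
A limit point $\xi$ is \emph{conical} if some sequence in $\Gamma o$ converges to $\xi$ within a bounded distance of $\phi_{o,\xi}$. The group $\Gamma$ is \emph{convex cocompact} if it preserves a nonempty convex subset of $X$ and acts cocompactly on it.
\end{definition}

Neither notion depends on $o$. In pinched negative curvature, convex cocompactness is equivalent to conicality of all limit points; see Beardon--Maskit \cite{BM} and Bowditch \cite{Bo}. In higher rank, convex cocompact groups are scarce, by the rigidity theorems of Kleiner--Leeb \cite{KL} and, for a dynamical variant of the definition, Quint \cite{Qui}. Kim showed that the equivalence nevertheless survives.

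\begin{theorem}[{\cite[Theorem 1.2]{Kim}}]\label{main}
For a Zariski dense discrete group $\Gamma$ of isometries of a symmetric space $X$ of noncompact type, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is convex cocompact;
\item[(ii)] all limit points of $\Gamma$ are conical.
\end{enumerate}
\end{theorem}

Kim deduces from (ii) that $L_\Gamma$ is a top dimensional subbuilding of the Tits boundary, using work of Benoist, Eberlein and Link. He then applies the classification of such subbuildings \cite[Theorem 3.1]{KL}. That classification is the main step of \cite{KL}. Its proof rests on the Moufang property and treats reducible and irreducible subbuildings separately.

Our purpose is to give a direct proof. A pigeonhole argument shows that the axis of every regular axial element of $\Gamma$ is a periodic maximal flat (Lemma \ref{flats}). A computation with words in a nilpotent group then determines the limit set in the Furstenberg boundary (Lemma \ref{product}). This computation takes the place of both the subbuilding argument and the classification. Apart from textbook facts, we quote only Benoist's basic results on Zariski dense groups and Anderson's theorem on convex hulls in rank one. The earlier proof needs these as well.

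Several ideas are borrowed. Passing from axes to general flats by approximation is Kim's strategy in \cite[Lemma 3.1]{Kim}. The pigeonhole argument for centralizers is classical (compare \cite{Ru}), as is the final argument with a Dirichlet domain \cite{BM,Bo}. Kleiner and Leeb also look for unipotent elements preserving the limit set. Our way of finding them is modelled on the commutator argument of Einsiedler--Katok \cite{EK} for leafwise measures. The conclusion of Lemma \ref{product} is known from \cite{KL} and is close to the theorem of \cite{Qui}, with whose proof we have not made a detailed comparison. What we offer is the shorter argument.

Kim's application to the radially cocompact groups of Link \cite{Li04} follows, together with the rigidity of \cite{KL} in the form below.

\begin{corollary}\label{cor}
Let $\Gamma$ be as in Theorem \ref{main}. If $\Gamma$ is radially cocompact, it is convex cocompact. If $\Gamma$ is convex cocompact and $X$ has no factor of rank one, then $\Gamma$ is a uniform lattice.
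\end{corollary}

\section{Preliminaries}

Let $G$ be the identity component of the isometry group of $X$, viewed as a linear group through its adjoint representation. The de Rham decomposition $X=X_1\times\dots\times X_k$ gives $G=G_1\times\dots\times G_k$, with simple Lie algebras $\fg_i$. Until the end of the proof of Theorem \ref{main}, $\Gamma$ is a Zariski dense discrete subgroup of $G$. See \cite{Eb,Kn} for the standard facts in \S\S\ref{boundary}--\ref{axial}.

\subsection{The Furstenberg boundary}\label{boundary}
Fix a Cartan subspace $\fa$ at $o$ and an open Weyl chamber $\fa^+\subset\fa$. Let $P=MAN$ be the corresponding minimal parabolic subgroup, with $A=e^{\fa}$, and let $\mathcal W$ be the Weyl group. The maximal flat $F=Ao$ is isometric to $\fa$, and $MA$ acts on it by translations.

The Furstenberg boundary $\partial_FX=G/P=\prod_i\partial_FX_i$ is the set of closed Weyl chambers in $\partial_\infty X$, which we call \emph{chambers}. Let $\sigma^\pm$ be the chambers determined by $\pm\fa^+$. The chambers of the flat $gF$ are the $gw\sigma^+$ with $w\in\mathcal W$. For $\sigma=g\sigma^+$ and $0\neq v\in\overline{\fa^+}$, let $\sigma(v)\in\sigma$ be the endpoint of the ray $t\mapsto ge^{tv}o$. The map $\sigma\mapsto\sigma(v)$ is continuous and $G$-equivariant.

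Two chambers are \emph{opposite} if they form a pair in the orbit $G(\sigma^+,\sigma^-)$. This orbit is open and homeomorphic to $G/MA$. The variety $\partial_FX$ is irreducible, and $n\mapsto n\sigma^-$ identifies $N$ with the Zariski open set of chambers opposite to $\sigma^+$.

\subsection{Root groups}
For a simple restricted root $\alpha$, put $U_\alpha=\exp(\fg_\alpha\oplus\fg_{2\alpha})$. Let $N^\alpha$ be the exponential of the sum of the remaining positive root spaces. Then $N=N^\alpha\rtimes U_\alpha$, and we write $n\mapsto n_\alpha$ for the projection onto $U_\alpha$. Together these projections give a homomorphism
\[
\pi:N\to\prod_\alpha U_\alpha,\qquad N':=\ker\pi=\bigcap_\alpha N^\alpha .
\]
In exponential coordinates, $\pi$ and the group operations of $N$ are polynomial. We need three facts.
\begin{enumerate}
\item[(R1)] The groups $U_\alpha$ generate $N$, since the simple root spaces generate its Lie algebra.
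\item[(R2)] Let $s_\alpha\in\mathcal W$ be the reflection in $\alpha$. Then $N^\alpha$ fixes $s_\alpha\sigma^+$ and $U_\alpha$ fixes $s_\alpha\sigma^-$. Indeed, $s_\alpha$ negates the multiples of $\alpha$ and permutes the other positive roots.
\item[(R3)] If $X_i$ has rank at least two, the Lie algebra of $N'$ meets $\fg_i$ nontrivially, since the sum of two adjacent simple roots is a root.
\end{enumerate}

\subsection{Axial isometries}\label{axial}
An element $\gamma\in G$ is \emph{regular axial} if $\gamma\in gMe^vg^{-1}$ for some $g\in G$ and $v\in\fa^+$. Its \emph{translation vector} is $\lambda(\gamma)=v$, its \emph{axis} is the flat $gF$, and its \emph{attractive} and \emph{repulsive chambers} are $\gamma^\pm=g\sigma^\pm$. As $j\to+\infty$, we have $\gamma^jo\to\gamma^+(v)$, and $\gamma^j\sigma\to\gamma^+$ for each chamber $\sigma$ opposite to $\gamma^-$. If $\gamma\in Me^{\fa^+}$, then $\gamma^{-j}n\gamma^j\to e$ for all $n\in N$. In this case the centralizer of $\gamma$ fixes $\sigma^\pm$, so it lies in $MA$.

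\subsection{Limit sets}
Let $\Lambda\subset\partial_FX$ be the closure of the set of attractive chambers of regular axial elements of $\Gamma$.

\begin{theorem}[Benoist {\cite[\S1.2, \S3.6, \S4]{Be}}; see also {\cite[\S4]{DG}}]\label{benoist}
The set $\Lambda$ is nonempty and $\Gamma$ acts minimally on it. As $\gamma$ ranges over the regular axial elements of $\Gamma$, the pairs $(\gamma^+,\gamma^-)$ are dense in $\Lambda\times\Lambda$ and the vectors $\lambda(\gamma)$ span $\fa$.
\end{theorem}

It follows that
\begin{equation}\label{dense}
\text{every nonempty open subset of $\Lambda$ is Zariski dense in $\partial_FX$.}
\end{equation}
Indeed, finitely many $\Gamma$-translates of such a subset cover the Zariski dense set $\Lambda$, and $\partial_FX$ is irreducible.

\begin{theorem}[Anderson \cite{An}; see also {\cite[\S2.5]{Bo}}]\label{anderson}
Let $Y$ be a symmetric space of noncompact type and rank one. If $E\subset\partial_\infty Y$ is closed and has at least two points, then the closed convex hull of $E$ in $Y$ has ideal boundary $E$.
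\end{theorem}

\section{Proof of the main theorem}

We first show that conicality forces the limit set to contain the boundaries of many flats.

\begin{lemma}\label{flats}
Assume that all limit points of $\Gamma$ are conical.
\begin{enumerate}
\item[(a)] Each chamber belonging to $\Lambda$ is a subset of $L_\Gamma$.
\item[(b)] If two opposite chambers of a maximal flat belong to $\Lambda$, then all its chambers do.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ be regular axial. After conjugating $\Gamma$, we may assume that $\gamma\in Me^{\fa^+}$. The centralizer $Z$ of $\gamma$ in $\Gamma$ lies in $MA$, so it acts on $F$ through a group of translations $\Delta\subset\fa$. We claim that $\Delta$ spans $\fa$.

By Theorem \ref{benoist}, it is enough to show that the span of $\Delta$ contains $v=\lambda(\delta)$ for each regular axial $\delta\in\Gamma$. By Zariski density, we can conjugate $\delta$ in $\Gamma$ so that $\delta^+$ is opposite to $\gamma^-$. The limit points $\gamma^j\delta^+(v)$ then converge to $\sigma^+(v)$, which is therefore a limit point. Since it is conical, there are $g_j\in\Gamma$, $t_j\to\infty$ and $R>0$ with $d(g_jo,e^{t_jv}o)\le R$. As $\gamma$ moves every point of $F$ by $\|\lambda(\gamma)\|$,
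\[
d(g_j^{-1}\gamma g_jo,\,o)\le 2R+\|\lambda(\gamma)\| .
\]
By discreteness, we may pass to a subsequence along which $g_j^{-1}\gamma g_j$ is constant. Then $g_jg_1^{-1}\in Z$, and the distance from $g_jg_1^{-1}o$ to $g_jo$ does not depend on $j$. So $t_jv$ stays at bounded distance from $\Delta$. Dividing by $t_j$ proves the claim.

Thus $\Delta$ contains a lattice of $\fa$, and in particular $\partial_\infty F\subset L_\Gamma$. Moreover $\Delta$ meets every open Weyl chamber of $\fa$, so each chamber of $F$ is the attractive chamber of an element of $Z$. We have shown that all chambers of the axis of a regular axial element of $\Gamma$ belong to $\Lambda$ and are subsets of $L_\Gamma$. Since $L_\Gamma$ is closed, (a) follows.

For (b), write the flat as $gF$ with $g\sigma^\pm\in\Lambda$. By Theorem \ref{benoist}, there are regular axial $\gamma_j\in\Gamma$ with $\gamma_j^\pm\to g\sigma^\pm$. By \S\ref{boundary}, we can write $\gamma_j^\pm=h_j\sigma^\pm$ with $h_j\to g$ in $G$. For each $w\in\mathcal W$ we have $h_jw\sigma^+\in\Lambda$, and hence $gw\sigma^+\in\Lambda$.
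\end{proof}

Property (b) is enough to determine $\Lambda$.

\begin{lemma}\label{product}
Assume that $\Lambda$ has property \textup{(b)}. Then $\Lambda=\Lambda_1\times\dots\times\Lambda_k$ with $\Lambda_i\subset\partial_FX_i$ closed, and $\Lambda_i=\partial_FX_i$ whenever $X_i$ has rank at least two.
\end{lemma}

\begin{proof}
After conjugating $\Gamma$, we may assume that it contains an element $\gamma\in Me^{\fa^+}$, so that $\sigma^\pm\in\Lambda$. Put
\[
S=\{n\in N : n\sigma^-\in\Lambda\},\qquad S_\alpha=\{n_\alpha : n\in S\},\qquad B=\prod_\alpha S_\alpha .
\]
The set $S$ is closed, contains $e$, and satisfies $\gamma S\gamma^{-1}=S$. By \eqref{dense}, $S\sigma^-$ is dense in $\Lambda$ and $S$ is Zariski dense in $N$. Hence $S_\alpha$ is Zariski dense in $U_\alpha$. We will show that $S=\pi^{-1}(B)$.

\smallskip\noindent
\emph{Step 1. If $n\in S$, $u\in U_\alpha$ and $\pi(nu)\in B$, then $nu\in S$.}

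Choose $n'\in S$ with $n'_\alpha=(nu)_\alpha$, that is, $nu\in n'N^\alpha$. The flat $nF$ has the opposite chambers $\sigma^+,n\sigma^-\in\Lambda$, so all its chambers belong to $\Lambda$. The same holds for $n'F$. By (R2),
\[
nu\,s_\alpha\sigma^-=n\,s_\alpha\sigma^-\in\Lambda,\qquad
nu\,s_\alpha\sigma^+=n's_\alpha\sigma^+\in\Lambda .
\]
These are opposite chambers of the flat $nuF$, so (b) gives $nu\sigma^-\in\Lambda$.

\smallskip\noindent
\emph{Step 2. Let $S'=S\cap N'$. The group $H=\{h\in N' : S'h=S'\}$ is Zariski closed in $N$.}

It is a closed subgroup of $N$ normalized by $\gamma$. For $h\in H$ we have $\gamma^{-j}h\gamma^j\to e$. So $\gamma^{-j}h\gamma^j$ lies in the identity component of $H$ for large $j$, and hence so does $h$. Thus $H$ is connected. Since $N$ is simply connected and nilpotent, $H$ is a linear subspace in exponential coordinates.

\smallskip\noindent
\emph{Step 3. $H=N'$.}

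Fix a sequence $\alpha_1,\dots,\alpha_r$ of simple roots, with repetitions allowed, and consider the words
\[
h=u_1\cdots u_r,\qquad u_j\in U_{\alpha_j}.
\]
We parametrize them by the elements $x_j=(u_1\cdots u_j)_{\alpha_j}\in U_{\alpha_j}$. Explicitly, $u_j=x_i^{-1}x_j$, where $i$ is the last index before $j$ with $\alpha_i=\alpha_j$, and $u_j=x_j$ if there is no such index. We have $h\in N'$ exactly when $x_j=e$ at the last occurrence of each root. Impose this condition. Then $h$ is a polynomial function of the other $x_j$, which vary freely.

Suppose that $x_j\in S_{\alpha_j}$ for all $j$. Then $\pi(u_1\cdots u_j)\in B$ for all $j$, because each of its coordinates is $e$ or one of the $x_i$. Starting from any element of $S'$ and applying Step 1 one letter at a time, we get $S'h\subset S'$. The word $h^{-1}=u_r^{-1}\cdots u_1^{-1}$ passes through the same points of $B$ in reverse order, so also $S'h^{-1}\subset S'$. Hence $h\in H$.

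Each $S_\alpha$ is Zariski dense in $U_\alpha$, so Step 2 shows that $h\in H$ for \emph{all} values of the free parameters. By (R1), every element of $N'$ is such a word for some sequence of roots. So $H=N'$.

\smallskip
Since $e\in S'$, Step 3 gives $N'\subset S$. Any $n\in\pi^{-1}(B)$ can be written as $h\prod_\alpha n_\alpha$ with $h\in N'$, and Step 1, applied to one factor at a time, gives $n\in S$. Therefore $S=\pi^{-1}(B)$.

In particular $N'S=S$, and $S$ is a product of subsets of the groups $N\cap G_i$. So $\Lambda=\overline{S\sigma^-}$ is $N'$-invariant and is a product $\prod_i\Lambda_i$. The stabilizer of $\Lambda$ is a closed subgroup of $G$ containing $\Gamma$. Its Lie algebra is normalized by $\Gamma$, so it is an ideal by Zariski density. By (R3), this ideal contains $\fg_i$ whenever $X_i$ has rank at least two. For such $i$, the group $G_i$ preserves $\Lambda_i$, and so $\Lambda_i=\partial_FX_i$.
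\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), let $C$ be an invariant convex set with compact quotient, and take $o\in C$. For $\xi\in L_\Gamma$, the ray $\phi_{o,\xi}$ is a limit of segments from $o$ to points of $\Gamma o$. So it lies in $\overline C$, and hence in a bounded neighborhood of $\Gamma o$. Thus $\xi$ is conical.

Assume (ii), and write $\Lambda=\prod_i\Lambda_i$ using Lemmas \ref{flats} and \ref{product}. If $X_i$ has rank at least two, put $C_i=X_i$. If $X_i$ has rank one, let $C_i$ be the closed convex hull of the Zariski dense set $\Lambda_i\subset\partial_\infty X_i$. Then $C=\prod_iC_i$ is nonempty, closed, convex and $\Gamma$-invariant.

The projection to $X_i$ of a ray in $C$ is either constant or a ray in $C_i$. In the second case it ends in a chamber belonging to $\Lambda_i$, by Lemma \ref{product} or Theorem \ref{anderson}. So every ray in $C$ ends in a chamber belonging to $\Lambda$, and its endpoint is a limit point by Lemma \ref{flats}(a).

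Now take $o\in C$ and consider the Dirichlet domain
\[
D=\{x\in C : d(x,o)=d(x,\Gamma o)\}.
\]
It is closed and star-shaped about $o$, and $\Gamma D=C$. If it were unbounded, it would contain a ray $\phi_{o,\xi}$. Then $\xi$ would be a limit point with $d(\phi_{o,\xi}(t),\Gamma o)=t$ for all $t\geq 0$, contrary to (ii). So $D$ is compact, which proves (i).

Finally, suppose that $\Gamma$ is not contained in $G$. The implication (i)$\Rightarrow$(ii) is unchanged. If (ii) holds, it also holds for the finite index subgroup $\Gamma_0=\Gamma\cap G$, which therefore acts cocompactly on a set $C$ as above. Being a finite union of $\Gamma_0$-orbits, $\Gamma o$ lies in a closed tubular neighborhood of $C$. This neighborhood is convex and $\Gamma_0$-cocompact, so $\Gamma$ acts cocompactly on the closed convex hull of $\Gamma o$.
\end{proof}

\section{Radially cocompact groups}

A limit point $\xi$ is \emph{radial} if a sequence in $\Gamma o$ converges to it within a bounded distance of the closed Weyl chambers of $X$ with apex $o$ that contain $\phi_{o,\xi}$. In particular, conical limit points are radial.

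\begin{definition}[Link \cite{Li04}]
The group $\Gamma$ is \emph{radially cocompact} if there is $c>0$ such that $d(\phi_{o,\xi}(t),\Gamma o)\le c$ for every radial limit point $\xi$ and every $t\ge0$.
\end{definition}

\begin{proof}[Proof of Corollary \ref{cor}]
For the first assertion we follow \cite[\S4]{Kim}. The points $\gamma^+(\lambda(\gamma))$, for regular axial $\gamma\in\Gamma\cap G$, are conical, and they are dense in $L_\Gamma$ by \cite[Theorem 4.10]{Li06}. The inequality in the definition is a closed condition on $\xi$, so it holds on all of $L_\Gamma$. Hence all limit points are conical, and Theorem \ref{main} applies.

For the second assertion, $\Gamma$ satisfies (ii), and the set $C$ constructed in the proof of Theorem \ref{main} is all of $X$.
\end{proof}

\end{document}
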